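\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

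\begin{document}

\title{Non-convergence of torsion homology growth\\ for groups of type F}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a residually finite group $G$ with a finite three-dimensional classifying space whose torsion homology growth does not exist as a limit. For every prime $\ell$, it has a chain of normal subgroups $G_i$ of $\ell$-power index and trivial intersection such that $\log|H_2(G_i,\ZZ)_{\tors}|/[G:G_i]$ diverges. This gives a negative answer, for finite aspherical complexes, to the convergence question in L\"uck's Approximation Problem for torsion. We also show that the growth of the $p$-primary torsion can oscillate between zero and a positive number.
\end{abstract}

\section{Introduction}

The basic result on homology in towers of finite covers is L\"uck's approximation theorem \cite{Luck94}. Let $G$ be a group of type F, i.e.\ the fundamental group of a finite aspherical complex. Let $(G_i)_i$ be a residual chain, i.e.\ a decreasing sequence of normal subgroups of finite index with trivial intersection. The theorem says that the rational Betti numbers of $G_i$, divided by $[G:G_i]$, converge to the $L^2$-Betti numbers of $G$. If all the indices are powers of a prime $\ell$, the normalized Betti numbers over $\FF_\ell$ converge as well, since they decrease (\cite[Theorem 1.6]{BLLS}). The corresponding quantity for torsion is the bounded sequence
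\[
 t_n(G_i)=\frac{\log |H_n(G_i,\ZZ)_{\tors}|}{[G:G_i]}.
\]
For this invariant, among others, the Approximation Problem stated in the introduction of \cite{Luck16} asks three questions:
\begin{enumerate}
\item whether the sequence converges,
\item whether the limit is independent of the chain,
\item what the limit is.
\end{enumerate}
The expected answer to (3) was an $L^2$-torsion, see \cite{Luck16} and, for arithmetic groups, \cite{BV}. Since (1) is not known, torsion growth is usually defined as an upper limit.

The sequence tends to zero for infinite amenable groups of type F, by Kar--Kropholler--Nikolov \cite{KKN}, and for groups with the cheap rebuilding property, by Abert--Bergeron--Fr\k{a}czyk--Gaboriau \cite{ABFG}. Avramidi--Okun--Schreve \cite{AOS} found positive torsion growth in right-angled Artin groups, and disproved the expected answer to (3). In these examples (1) and (2) still hold: Okun--Schreve \cite{OS} showed that the limit exists, and computed it from the defining flag complex. Recently, Kammeyer \cite{Kam} disproved the determinant approximation conjecture for the Heisenberg group, and deduced counterexamples to conjectures on the approximation of $L^2$-torsion. The Heisenberg group is amenable, so its own torsion growth vanishes, and the spaces in these counterexamples are not aspherical.

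In this paper, we show that already (1) fails for groups of type F. A residual chain is called a residual $\ell$-chain if its indices are powers of $\ell$.

\begin{thm1}[Theorem \ref{thm-total}]
There exists a group $G$ with a finite classifying space of dimension $3$ which has, for every prime $\ell$, a residual $\ell$-chain $(G_i)_i$ such that
\[
 \liminf_{i\to\infty} t_2(G_i)=\frac{\log 2}{\ell+1},
 \qquad
 \limsup_{i\to\infty} t_2(G_i)=\log 2 .
\]
\end{thm1}

The same happens in every degree $n\geq 2$ (Corollary \ref{cor-degrees}). In the examples of \cite{AOS}, torsion grows exponentially because it needs linearly many generators. Here the number of generators is $o([G:G_i])$, so the oscillation is not seen by homology with coefficients in a field (Proposition \ref{prop-generators}).

One might hope for better behavior at a single prime $p$, at least along $p$-chains, where the mod $p$ Betti numbers are monotone. This fails too. Define $t_{n,p}$ like $t_n$, using the $p$-primary part of the torsion.

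\begin{thm2}[Theorem \ref{thm-primary}]
Let $p$ be a prime. There exists a group $G$ with a finite classifying space of dimension $3$ which has, for every prime $\ell$ (possibly equal to $p$), a residual $\ell$-chain $(G_i)_i$ such that $t_2(G_i)$ converges to $2\log p$, while
\[
 \liminf_{i\to\infty} t_{2,p}(G_i)=0,
 \qquad
 \limsup_{i\to\infty} t_{2,p}(G_i)=\frac{2\ell}{\ell+1}\log p .
\]
\end{thm2}

The proof has two parts. In \S\ref{sec-group}, we attach to an element $f$ of a group ring $\ZZ H$ a group $G_f$ of type F, which is a semidirect product of $H$ with an infinitely generated right-angled Artin group. We prove that the torsion in the second homology of suitable finite index subgroups of $G_f$ reproduces the determinants of $f$ in the finite quotients of $H$, with an explicit error term (Theorem \ref{thm-transfer}). The groups $G_f$ are graph-wreath products in the sense of Kropholler--Martino \cite{KM}. The principle that a right-angled Artin group asymptotically has the homology of its flag complex, shifted by one, is due to Davis--Leary \cite{DL} for $L^2$-homology and to \cite{AOS,OS} for torsion. What we need is an $H$-equivariant version of it. In \S\ref{sec-heis}, we take for $H$ the Heisenberg group and compute the determinants of two elements. That determinants over this group are not approximated by finite quotients is Kammeyer's discovery \cite{Kam}. We give a self-contained computation in the form that we use.

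We point out what is not proved here. The case of the problem emphasized in \cite{Luck16} is that of closed aspherical manifolds. Our examples are finite aspherical complexes, or equivalently compact aspherical manifolds with boundary. We say nothing about degree one, nor about chains which are cofinal among all subgroups of finite index.

\section{Preliminaries on torsion and right-angled Artin groups}

\subsection{Notation}

Modules over group rings are left modules. We use the following notation.
\begin{itemize}
\item $\ell$ is a prime and $\Sigma$ is a set of primes. For an integer $e\geq 1$, we write $e_\Sigma$ for the largest divisor of $e$ whose prime factors lie in $\Sigma$.
\item For a subgroup $G'$ of finite index in a group $G$ of type F, we put
\[
 t_{n,\Sigma}(G')=\frac{\log |H_n(G',\ZZ)_{\tors}|_\Sigma}{[G:G']}.
\]
This is $t_n(G')$ if $\Sigma$ contains all primes, and $t_{n,p}(G')$ if $\Sigma=\{p\}$.
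\item If $H'$ is a normal subgroup of finite index in a group $H$ and $f\in\ZZ H$, then $\det(f,H')$ is the absolute value of the determinant of right multiplication by $f$ on $\ZZ[H/H']$. If it is nonzero, it is the order of the cokernel, and we put
\[
 \lambda_\Sigma(f,H')=\frac{\log \det(f,H')_\Sigma}{[H:H']}.
\]
Again we write $\lambda$ and $\lambda_p$ in the two cases above.
\item $\TT=\RR/\ZZ$, the group of complex $n$-th roots of unity is $\mu_n$, and $\varphi$ is Euler's function.
\end{itemize}

\subsection{Torsion of integer matrices}

Let $B\colon U\to V$ be a homomorphism of finitely generated free abelian groups. We write $\nu(B)$ for the rank of $\Ker(B)$, and $T(B)$ for the order of $\Coker(B)_{\tors}$. Let $\Kcal(B)$ be the kernel of $U\otimes\TT\to V\otimes\TT$. If $b_1,\dots,b_r$ are the nonzero entries of the Smith normal form of $B$, then
\begin{equation}\label{eq-smith}
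 \Kcal(B)\simeq \TT^{\nu(B)}\times\prod_j \ZZ/b_j,
 \qquad
 |\Ker(B\otimes \ZZ/e)|=e^{\nu(B)}\prod_j\gcd(e,b_j).
\end{equation}
In particular, $\Kcal(B)$ has $T(B)$ connected components, and its identity component is $\Ker(B)\otimes\TT$. If $(C_*,d)$ is a complex of finitely generated free abelian groups, then $|H_n(C_*)_{\tors}|=T(d_{n+1})$, because $C_n/\Ker(d_n)$ is free. The next bound is well known.

\begin{lemma}\label{lem-hadamard}
Let $R\geq 1$. If $V=\ZZ^b$ and the image of $B$ is generated by vectors of Euclidean length at most $R$, then $T(B)\leq R^{\rank U}$.
\end{lemma}

\begin{proof}
Choose a maximal linearly independent subset of the generators. Let $\Lambda$ be its span and $\Lambda'$ the saturation of $\Lambda$ in $\ZZ^b$. Then $T(B)\leq[\Lambda':\Lambda]$, and this index is the ratio of the covolumes. The covolume of $\Lambda$ is at most $R^{\rank\Lambda}$ by Hadamard's inequality. That of $\Lambda'$ is at least $1$, since its square is a positive integer.
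\end{proof}

\begin{proposition}\label{prop-compare}
Let $d,\delta\colon U\to V$ be homomorphisms, and let $D$, $D'$ be endomorphisms of $U$, $V$ with $D'd=\delta D$. Assume that $D$ and $D'$ have torsion-free cokernels, and that $\Ker(\delta)\subset D(\Ker d)$.
\begin{enumerate}
\item $T(d)$ divides $T(\delta)\,T(d|_{\Ker D})$.
\item If $e\geq 1$ annihilates $\Coker(\delta)_{\tors}$, then $T(d)_\Sigma\geq T(\delta)_\Sigma\, e^{-\nu(D)-\nu(D')}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $D$ sends $\Kcal(d)$ into $\Kcal(\delta)$. Let $I$ be the image. Since $T(D)=1$, we have $\Kcal(D)=\Ker(D)\otimes\TT$. Hence there is an exact sequence of compact groups
\[
 0\to \Kcal(d|_{\Ker D})\to\Kcal(d)\to I\to 0 .
\]
The functor $\pi_0$ is right exact, so $T(d)$ divides $T(d|_{\Ker D})\,|\pi_0(I)|$. By the last assumption, $I$ contains the identity component of $\Kcal(\delta)$. Thus $\pi_0(I)$ is a subgroup of $\pi_0(\Kcal(\delta))$, which proves (1).

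For (2), we may replace $e$ by $e_\Sigma$, which annihilates the $\Sigma$-primary part of $\Coker(\delta)_{\tors}$. Put $\kappa(B)=|\Ker(B\otimes\ZZ/e)|$. Modulo $e$, the image of $\delta D$ is contained in that of $\delta$, so $\kappa(\delta)\leq\kappa(\delta D)$. Using \eqref{eq-smith}, we obtain
\[
 e^{\nu(\delta)}T(\delta)_\Sigma=\kappa(\delta)\leq\kappa(D'd)\leq\kappa(D')\kappa(d)\leq e^{\nu(D')+\nu(d)}\,T(d)_\Sigma .
\]
Finally, $\nu(d)\leq\nu(D'd)=\nu(\delta D)\leq\nu(\delta)+\nu(D)$.
\end{proof}

\subsection{Right-angled Artin groups}\label{subsec-raag}

Let $L$ be a flag simplicial complex, not necessarily finite. The right-angled Artin group $A_L$ is generated by the vertices of $L$, with the relations that adjacent vertices commute. The group of a full subcomplex is a retract of $A_L$.

The Salvetti complex of $L$ is a classifying space for $A_L$ (see \cite{CD}; the infinite case follows by taking a union). Its universal cover has one cube of dimension $k+1$ for each pair $(a,\sigma)$, where $a\in A_L$ and $\sigma$ is a $k$-simplex of $L$. Here we include the empty simplex, with $k=-1$. The cellular chain complex $S_*$ of the universal cover is a resolution of $\ZZ$. For an oriented simplex $\sigma=[s_0,\dots,s_k]$, its differential is
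\begin{equation}\label{eq-salvetti}
 a\otimes\sigma\mapsto\sum_{j=0}^k(-1)^j\,a(s_j-1)\otimes\sigma_j ,
\end{equation}
where $\sigma_j$ is obtained from $\sigma$ by omitting $s_j$.

Assume now that $L$ is finite, and let $m>1$ be a power of $\ell$. Let $A_L(m)$ be the subgroup generated by all $m$-th powers and by the $m$-th term of the lower central series. It is characteristic. The quotient $A_L/A_L(m)$ is a finite $\ell$-group of exponent $m$, and its abelianization is the free $\ZZ/m$-module on the vertices of $L$. Every finite $\ell$-group quotient of $A_L$ factors through $A_L/A_L(m)$ for large $m$. The group $A_L$ is residually torsion-free nilpotent (\cite{DK}), hence residually a finite $\ell$-group (\cite{Gru}). Therefore $\bigcap_m A_L(m)=\{1\}$.

\section{The group attached to an element of a group ring}\label{sec-group}

In this section, $H$ is the fundamental group of a closed, orientable, aspherical $3$-manifold. The chain complex $P_*$ of the universal cover is a resolution of $\ZZ$ by finitely generated free $\ZZ H$-modules, of length $3$. We fix a nonzero element $f=\sum_j n_jh_j$ of $\ZZ H$.

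\subsection{Definition}

Let $R$ be a finite wedge of circles together with a surjection $\pi_1(R)\to H$. Choose edge loops $w_j$ in $R$ representing the elements $h_j$. Let $Y$ be obtained from $R$ by adding one more circle $y$, and then a $2$-cell along the word
\[
 \prod_j w_j\,y^{n_j}\,w_j^{-1}.
\]
Sending $y$ to $1$ defines a surjection $\pi_1(Y)\to H$. Let $\widetilde Y\to Y$ and $\widetilde R\to R$ be the corresponding covers. The lifts of $y$ are loops, so
\begin{equation}\label{eq-splitting}
 C_*(\widetilde Y)=C_*(\widetilde R)\oplus\bigl(\ZZ H\xrightarrow{\ \cdot f\ }\ZZ H\bigr),
\end{equation}
with the second summand in degrees $2$ and $1$.

Let $L$ be the third barycentric subdivision of $Y$. It is a finite flag complex of dimension $2$. Let $\widetilde L$ be the induced triangulation of $\widetilde Y$. Every cover of a flag complex is a flag complex, and $H$ acts freely on the set of nonempty simplices of $\widetilde L$. It acts on $A_{\widetilde L}$ by permuting the generators.

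\begin{definition}
We put $G_f=A_{\widetilde L}\rtimes H$.
\end{definition}

This group depends on the choices made above, which we fix. In the rest of this section we write $G=G_f$.

\begin{lemma}\label{lem-typeF}
The group $G$ has a finite classifying space of dimension $3$.
\end{lemma}

\begin{proof}
The group $G$ acts on the universal cover of the Salvetti complex of $\widetilde L$ by $a'h\cdot(a,\sigma)=(a'hah^{-1},h\sigma)$. This cover is contractible of dimension $3$, and there are finitely many orbits of cubes. Cubes of positive dimension have trivial stabilizer. The stabilizers of vertices are conjugate to $H$, which has a finite classifying space of dimension $3$. The Borel construction, in which each cell of the quotient is replaced by its product with a classifying space of the stabilizer, gives the required complex (\cite[\S6.1 and \S7.3]{Geo}).
\end{proof}

\subsection{A free resolution}

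By \eqref{eq-splitting}, we can choose augmentation-preserving $\ZZ H$-chain maps
\[
 \psi\colon C_*(\widetilde L)\to C_*(\widetilde Y)\to C_*(\widetilde R)\to P_*,
\]
where the first is a homotopy equivalence and the second is the projection. Let $(E_*,\delta)$ be the mapping cone of $\psi$. Thus $E_k=P_k\oplus C_{k-1}(\widetilde L)$, with $C_{-1}=0$. The differential $\delta$ extends that of $P_*$, and $\delta(\sigma)=\psi(\sigma)-\partial\sigma$ for an oriented simplex $\sigma$.

\begin{lemma}\label{lem-cone}
Let $H'$ be a normal subgroup of finite index in $H$ with $\det(f,H')\neq0$. Put $E'_*=\ZZ\otimes_{\ZZ H'}E_*$ and $P'_*=\ZZ\otimes_{\ZZ H'}P_*$. Then the kernel of $\delta\colon E'_3\to E'_2$ is contained in $P'_3$, and the torsion subgroup of its cokernel has order $\det(f,H')$.
\end{lemma}

\begin{proof}
The component in $C_2(H'\backslash\widetilde L)$ of an element of the kernel is a $2$-cycle. It vanishes, because $H_2(H'\backslash\widetilde L)=0$ by \eqref{eq-splitting}.

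Put $R'=H'\backslash\widetilde R$, and let $J_*$ be the cone of $C_*(R')\to P'_*$. By \eqref{eq-splitting} and the choice of $\psi$, the group $H_2(E'_*)$ is the direct sum of $H_2(J_*)$ and the cokernel of $f$ on $\ZZ[H/H']$. There is an exact sequence
\[
 0\to H_2(H',\ZZ)\to H_2(J_*)\to H_1(R',\ZZ).
\]
The last group is free since $R'$ is a graph. The first is isomorphic to $H^1(H',\ZZ)$ by Poincar\'e duality, so it is free too. Hence $H_2(J_*)$ is torsion-free.
\end{proof}

Put $F_k=\ZZ G\otimes_{\ZZ H}E_k$. It is a finitely generated free $\ZZ G$-module, and we write again $\delta$ for the induced differential. We now define a second differential on $F_*$. For a simplex $\sigma$ of $\widetilde L$, put
\[
 \pi_\sigma=\prod_{s\in\sigma}(s-1)\in\ZZ A_{\widetilde L}.
\]
The factors commute, and $h\pi_\sigma h^{-1}=\pi_{h\sigma}$ for $h\in H$. Hence the following formulas define $\ZZ G$-linear maps $D\colon F_k\to F_k$ and $d\colon F_k\to F_{k-1}$. On $\ZZ G\otimes_{\ZZ H}P_*$, we put $D=\mathrm{id}$ and $d=\delta$. For $g\in G$ and $\sigma=[s_0,\dots,s_k]$, we put
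\begin{align*}
 D(g\otimes\sigma)&=g\pi_\sigma\otimes\sigma,\\
 d(g\otimes\sigma)&=g\pi_\sigma\otimes\psi(\sigma)-\sum_{j=0}^k(-1)^jg(s_j-1)\otimes\sigma_j,
\end{align*}
where the sum is omitted if $k=0$.

\begin{proposition}\label{prop-resolution}
One has $Dd=\delta D$, and $(F_*,d)$ is a free resolution of the $\ZZ G$-module $\ZZ$.
\end{proposition}

\begin{proof}
The first assertion follows from $(s_j-1)\pi_{\sigma_j}=\pi_\sigma$. The vertices have infinite order in $G$, so $D$ is injective. Hence $\delta^2=0$ implies $d^2=0$.

Let $S_*$ be the resolution \eqref{eq-salvetti} for $\widetilde L$. As $\ZZ G$-modules, we have $S_0=\ZZ G\otimes_{\ZZ H}\ZZ$ and $S_{k+1}=\ZZ G\otimes_{\ZZ H}C_k(\widetilde L)$ for $k\geq0$. Define $F_*\to S_*$ by the augmentation $P_*\to\ZZ$ on the first summand, and by $g\otimes\sigma\mapsto(-1)^{\dim\sigma}g\otimes\sigma$ on the second. Since $\psi$ preserves the augmentation, this is a chain map for $d$. It is surjective, and its kernel $\ZZ G\otimes_{\ZZ H}\Ker(P_*\to\ZZ)$ is acyclic.
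\end{proof}

\subsection{Finite quotients}

Let $H'$ be a normal subgroup of finite index in $H$, and put $L'=H'\backslash\widetilde L$. The covering map induces an $H$-equivariant surjection $A_{\widetilde L}\to A_{L'}$. For a power $m>1$ of $\ell$, let $G(H',m)$ be the kernel of the surjection
\begin{equation}\label{eq-quotient}
 G\to \bigl(A_{L'}/A_{L'}(m)\bigr)\rtimes H/H'.
\end{equation}

\begin{lemma}\label{lem-chain}
Let $(H_i)_i$ be a residual $\ell$-chain in $H$, and let $1<m_1<m_2<\cdots$ be powers of $\ell$. Then the groups $G_i=G(H_i,m_i)$ form a residual $\ell$-chain in $G$.
\end{lemma}

\begin{proof}
Put $L_i=H_i\backslash\widetilde L$. The indices are powers of $\ell$. The groups decrease, because $A_{L_{i+1}}\to A_{L_i}$ maps $A_{L_{i+1}}(m_{i+1})$ into $A_{L_i}(m_i)$. Their intersection lies in $A_{\widetilde L}$, since $\bigcap_iH_i=\{1\}$.

Let $a\neq1$ be in $A_{\widetilde L}$. It lies in $A_K$ for a finite full subcomplex $K$. There are only finitely many $h\in H$ such that some vertex of $hK$ is equal or adjacent to a vertex of $K$. For large $i$, none of them lies in $H_i\setminus\{1\}$. Then $K$ maps isomorphically onto a full subcomplex of $L_i$, so $a$ has nontrivial image in $A_{L_i}$. By \S\ref{subsec-raag}, this image is not in $A_{L_i}(m_j)$ for some $j\geq i$. It follows that $a\notin G_j$.
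\end{proof}

\subsection{Torsion in the second homology}

Let $k_L$ be the number of simplices of $L$. Fix $\ZZ G$-bases of the modules $F_k$, consisting of a basis of $P_k$ and of one oriented simplex from each $H$-orbit. Let $C\geq1$ be a bound for the sum of the absolute values of the integer coefficients of $d(x)$, for all basis elements $x$.

\begin{theorem}\label{thm-transfer}
Let $H'$ be a normal subgroup of finite index in $H$ such that $e=\det(f,H')$ is nonzero. For every power $m>1$ of $\ell$ and every set of primes $\Sigma$, we have
\[
 -\frac{6k_L}{m}\log e\ \leq\ t_{2,\Sigma}(G(H',m))-\lambda_\Sigma(f,H')\ \leq\ \frac{3k_L}{m}\log(Cm).
\]
In particular, $t_{2,\Sigma}(G(H',m))$ tends to $\lambda_\Sigma(f,H')$ as $m\to\infty$.
\end{theorem}

\begin{proof}
Let $Q$ be the finite group in \eqref{eq-quotient}. Put $U=\ZZ Q\otimes_{\ZZ G}F_3$ and $V=\ZZ Q\otimes_{\ZZ G}F_2$. Write $d,\delta\colon U\to V$ for the induced maps, and $D$, $D'$ for the endomorphisms of $U$, $V$ induced by $D$. By Proposition \ref{prop-resolution}, we have $D'd=\delta D$ and
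\[
 T(d)=|H_2(G(H',m),\ZZ)_{\tors}|.
\]

We check the assumptions of Proposition \ref{prop-compare}. Since $H/H'$ is a subgroup of $Q$, the map $\delta$ is a direct sum of $|Q|/[H:H']$ copies of the map in Lemma \ref{lem-cone}. Hence $e$ annihilates $\Coker(\delta)_{\tors}$, and
\begin{equation}\label{eq-Tdelta}
 \log T(\delta)_\Sigma=|Q|\,\lambda_\Sigma(f,H').
\end{equation}
By the same lemma, $\Ker(\delta)$ lies in $\ZZ Q\otimes_{\ZZ H}P_3$, where $D=\mathrm{id}$ and $d=\delta$. Thus $\Ker(\delta)\subset D(\Ker d)$.

In our bases, $D$ and $D'$ are direct sums of identity maps and of at most $k_L$ maps given by right multiplication by some $\pi_\sigma$ on $\ZZ Q$. The $r\leq3$ vertices of $\sigma$ commute and have distinct images in $L'$, so they form a basis of a subgroup $(\ZZ/m)^r$ of $Q$. On each left coset of this subgroup, multiplication by $\pi_\sigma$ is the $r$-th tensor power of multiplication by $s-1$ on $\ZZ[s]/(s^m-1)$. The latter has Smith normal form $(1,\dots,1,0)$, and its kernel is generated by $N_s=1+s+\dots+s^{m-1}$. It follows that $D$ and $D'$ have torsion-free cokernels. Since $1-(1-1/m)^r\leq 3/m$, it also follows that
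\begin{equation}\label{eq-nullity}
 \nu(D),\ \nu(D')\ \leq\ \frac{3k_L|Q|}{m}.
\end{equation}
The lower bound now results from Proposition \ref{prop-compare}(2) and \eqref{eq-Tdelta}.

The same description shows that $\Ker(D)$ is generated by the elements $gN_s\otimes\sigma$, where $g\in Q$, the simplex $\sigma$ belongs to the basis and $s\in\sigma$. Their images under $d$ have length at most $Cm$. By Lemma \ref{lem-hadamard}, we get $T(d|_{\Ker D})\leq(Cm)^{\nu(D)}$. The upper bound results from Proposition \ref{prop-compare}(1), \eqref{eq-Tdelta} and \eqref{eq-nullity}.
\end{proof}

\section{Determinants over the Heisenberg group}\label{sec-heis}

\subsection{A product formula}

Let $H$ be the integral Heisenberg group, generated by $u$, $v$ and a central element $z$ with $vu=zuv$. It is the fundamental group of a closed, orientable, aspherical $3$-manifold. Its elements are uniquely of the form $z^ku^iv^j$, and
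\[
 z^ku^iv^j\cdot z^{k'}u^{i'}v^{j'}=z^{k+k'+ji'}u^{i+i'}v^{j+j'}.
\]
For integers $N,M\geq1$, we put
\[
 H(N,M)=\{z^ku^iv^j \mid k,i\in N\ZZ,\ j\in NM\ZZ\}.
\]
It is the kernel of the homomorphism which reduces $k,i$ modulo $N$ and $j$ modulo $NM$. Hence it is a normal subgroup of index $N^3M$. If $NM$ divides $N'$, then $H(N',M')\subset H(N,M)$ for every $M'$. So $M$ can vary arbitrarily along a chain.

\begin{proposition}\label{prop-product}
Let $f=au+bv-c$ with $a,b,c\in\ZZ$. For $n,j\geq1$, consider the integer
\[
 \Delta(n,j)=\Bigl|\prod_{\alpha\in\mu_j}\ \prod_{\beta\in\mu_{jM}}\bigl(c^n-b^n\beta-a^n\alpha\bigr)\Bigr|.
\]
Then $\det(f,H(N,M))=\prod_{nj=N}\Delta(n,j)^{n\varphi(n)}$. If this is nonzero, then
\begin{equation}\label{eq-lambda}
 \lambda_\Sigma(f,H(N,M))=\sum_{nj=N}\frac{\varphi(n)}{N}\cdot\frac{\log\Delta(n,j)_\Sigma}{nj^2M}.
\end{equation}
\end{proposition}

\begin{proof}
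Put $Q=H/H(N,M)$. Left and right multiplication by $f$ on the semisimple algebra $\CC Q$ have the same determinant. Let $B\simeq\ZZ/N\times\ZZ/NM$ be the subgroup generated by $z$ and $v$. The left regular representation is the sum of the representations induced from the characters $z\mapsto\zeta$, $v\mapsto\eta$ of $B$, where $\zeta\in\mu_N$ and $\eta\in\mu_{NM}$. Such a representation has a basis $(x_i)_{i\in\ZZ/N}$ with $ux_i=x_{i+1}$ and $vx_i=\eta\zeta^ix_i$. Let $n$ be the order of $\zeta$, and put $j=N/n$. Up to sign, the determinant of $f$ on it is
\[
 \prod_{i\in\ZZ/N}(c-b\eta\zeta^i)-a^N
 =(c^n-b^n\eta^n)^j-a^{nj}
 =\prod_{\alpha\in\mu_j}(c^n-b^n\eta^n-a^n\alpha).
\]
There are $\varphi(n)$ roots of unity of order $n$, and $\eta\mapsto\eta^n$ maps $\mu_{NM}$ onto $\mu_{jM}$ with fibers of size $n$. This gives the product formula, and \eqref{eq-lambda} follows on dividing by $N^3M=N\cdot n^2j^2M$.
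\end{proof}

\subsection{Asymptotics}

For a power $M\geq1$ of $\ell$, we put
\[
 \theta(M)=\frac{\ell}{(\ell+1)M}.
\]
We consider the following two elements of $\ZZ H$, where $p$ is any prime:
\[
 f_\infty=u+2v-2,\qquad f_p=p^2u+v-1 .
\]

\begin{proposition}\label{prop-limits}
The determinants of $f_\infty$ and $f_p$ are nonzero for all $H(N,M)$. If $M$ is a fixed power of $\ell$ and $N$ tends to infinity through powers of $\ell$, then
\begin{enumerate}
\item $\lambda(f_\infty,H(N,M))\to(1-\theta(M))\log2$,
\item $\lambda(f_p,H(N,M))\to2\log p$,
\item $\lambda_p(f_p,H(N,M))\to2\theta(M)\log p$.
\end{enumerate}
\end{proposition}

\begin{proof}
The integer $\Delta(n,j)$ has $j^2M$ factors, and the proportion of those with $\beta=1$ is $1/(jM)$. Put $X(n,j)=\log\Delta(n,j)_\Sigma/(nj^2M)$. We show in each case that the factors are nonzero, that $X(n,j)$ is bounded, and that it has a limit as $n\to\infty$ with $j$ fixed.

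For $f_\infty$, the factors are $2^n(1-\beta)-\alpha$. They are nonzero, because the unit $\alpha$ is not divisible by $2$ in the ring of algebraic integers. Thus $\Delta(n,j)\geq1$, and $0\leq X(n,j)\leq\log5$. A factor with $\beta=1$ has absolute value $1$. A factor with $\beta\neq1$ has absolute value asymptotic to $2^n|1-\beta|$. Hence, in case (1),
\[
 X(n,j)\to\Bigl(1-\frac1{jM}\Bigr)\log2 .
\]

For $f_p$, the factors are $1-\beta-p^{2n}\alpha$. Their absolute values lie between $p^{2n}-2>0$ and $p^{2n}+2$. Hence, in case (2), $X(n,j)$ is bounded and tends to $2\log p$. For case (3), extend the $p$-adic valuation to the algebraic numbers, with $\val(p)=1$. A factor with $\beta=1$ has valuation $2n$. If $\beta\neq1$, then $0\leq\val(1-\beta)\leq1<2n$, so the factor has valuation at most $1$. Therefore
\[
 \frac{2}{jM}\log p\ \leq\ X(n,j)\ \leq\ \Bigl(\frac{2}{jM}+\frac1n\Bigr)\log p .
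\]

In \eqref{eq-lambda}, the weight $\varphi(n)/N$ of the term $j=\ell^k$ is at most $\ell^{-k}$, and it equals $(1-1/\ell)\ell^{-k}$ as soon as $N>j$. By dominated convergence, we may pass to the limit term by term. We conclude with the identities
\[
 \sum_{k\geq0}\Bigl(1-\frac1\ell\Bigr)\ell^{-k}=1,
 \qquad
 \sum_{k\geq0}\Bigl(1-\frac1\ell\Bigr)\frac{\ell^{-k}}{\ell^kM}=\theta(M). \qedhere
\]
\end{proof}

\section{Consequences}

\subsection{Divergent chains}\label{subsec-divergent}

We keep the notation of \S\ref{sec-heis}. By Lemma \ref{lem-typeF}, the groups $G_{f_\infty}$ and $G_{f_p}$ have finite classifying spaces of dimension $3$. They do not depend on $\ell$.

\begin{theorem}\label{thm-total}
Let $(M_i)_{i\geq1}$ be any sequence of powers of $\ell$. The group $G_{f_\infty}$ has a residual $\ell$-chain $(G_i)_i$ such that
\[
 t_2(G_i)-(1-\theta(M_i))\log2\ \longrightarrow\ 0 .
\]
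In particular, it has a residual $\ell$-chain with $\liminf t_2(G_i)=\frac{\log2}{\ell+1}$ and $\limsup t_2(G_i)=\log2$.
\end{theorem}

\begin{proof}
Put $N_0=M_0=m_0=1$. We choose powers $N_i$ and $m_i$ of $\ell$ by induction. By Proposition \ref{prop-limits}(1), there is $N_i>N_{i-1}M_{i-1}$ such that $H_i=H(N_i,M_i)$ satisfies
\[
 |\lambda(f_\infty,H_i)-(1-\theta(M_i))\log2|<1/i .
\]
By Theorem \ref{thm-transfer}, there is then $m_i>m_{i-1}$ such that $G_i=G(H_i,m_i)$ satisfies
\[
 |t_2(G_i)-\lambda(f_\infty,H_i)|<1/i .
\]
Since $N_{i-1}M_{i-1}$ divides $N_i$ and $N_i\to\infty$, the groups $H_i$ form a residual $\ell$-chain in $H$. By Lemma \ref{lem-chain}, the groups $G_i$ form a residual $\ell$-chain in $G_{f_\infty}$. For the last assertion, take $M_i=1$ for odd $i$ and $M_i=\ell^i$ for even $i$.
\end{proof}

\begin{theorem}\label{thm-primary}
Let $(M_i)_{i\geq1}$ be any sequence of powers of $\ell$. The group $G_{f_p}$ has a residual $\ell$-chain $(G_i)_i$ such that
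\[
 t_2(G_i)\longrightarrow2\log p,
 \qquad
 t_{2,p}(G_i)-2\theta(M_i)\log p\ \longrightarrow\ 0 .
\]
In particular, there is such a chain with $\liminf t_{2,p}(G_i)=0$ and $\limsup t_{2,p}(G_i)=\frac{2\ell}{\ell+1}\log p$.
\end{theorem}

\begin{proof}
We argue as for Theorem \ref{thm-total}, with parts (2) and (3) of Proposition \ref{prop-limits}. At each step we take $N_i$, and then $m_i$, large enough for the two estimates to hold both when $\Sigma=\{p\}$ and when $\Sigma$ contains all primes.
\end{proof}

\begin{corollary}\label{cor-degrees}
For every $n\geq2$, there is a group with a finite classifying space of dimension $n+1$ which has, for every prime $\ell$, a residual $\ell$-chain along which $t_n$ has lower limit $\frac{\log2}{\ell+1}$ and upper limit $\log2$.
\end{corollary}

\begin{proof}
Let $\Phi$ be a free group of rank $2$, with a residual $\ell$-chain $(\Phi_i)_i$ of indices $r_i$. Consider $G_{f_\infty}\times\Phi^{n-2}$ and the chain $G_i\times\Phi_i^{n-2}$, where $(G_i)_i$ is the last chain of Theorem \ref{thm-total}. The homology of $\Phi_i^{n-2}$ is free, vanishes above degree $n-2$, and has rank $(r_i+1)^{n-2}$ in that degree. The homology of $G_i$ is free in degree $3$ and vanishes above it. By the K\"unneth formula,
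\[
 t_n(G_i\times\Phi_i^{n-2})=(1+1/r_i)^{n-2}\,t_2(G_i). \qedhere
\]
\end{proof}

\begin{rmk}
A finite complex is homotopy equivalent to a compact manifold with boundary. Hence the results above also hold for towers of covers of compact aspherical manifolds with boundary.
\end{rmk}

\subsection{The number of generators}

\begin{proposition}\label{prop-generators}
Let $G=G_{f_\infty}$, and let $(G_i)_i$ be a chain constructed in the proof of Theorem \ref{thm-total}. Then $H_2(G_i,\ZZ)_{\tors}$ can be generated by $o([G:G_i])$ elements.
\end{proposition}

\begin{proof}
We use the notation of the proof of Theorem \ref{thm-transfer}, with $H'=H(N,M)$. For a prime $q$, write $\nu_q$ for the dimension of the kernel modulo $q$. By \eqref{eq-smith}, the torsion subgroup of $\Coker(d)$ can be generated by $\max_q\nu_q(d)$ elements. We have $\nu_q(d)\leq\nu_q(\delta)+\nu_q(D)$, and $\nu_q(D)=\nu(D)$ is bounded by \eqref{eq-nullity}.

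The map $\delta$ is a sum of $|Q|/[H:H']$ copies of the map in Lemma \ref{lem-cone}. By the proof of that lemma, each copy has a kernel modulo $q$ of dimension $1+\nu_q(f_\infty)$, where $f_\infty$ acts on $\ZZ[H/H']$. Let $x\in\FF_q[H/H']$ satisfy $xf_\infty=0$. Write $x=\sum_{i\in\ZZ/N}x_i$, with $x_i$ supported on the coset $u^iB$ of the normal subgroup $B$ generated by $z$ and $v$. Then $x_iu=-2x_{i+1}(v-1)$ for all $i$, so $x$ is determined by $x_0$. Hence $\nu_q(f_\infty)\leq[H:H']/N$. We obtain, for every $q$,
\[
 \frac{\nu_q(d)}{|Q|}\leq\frac1{[H:H']}+\frac1N+\frac{3k_L}{m}.
\]
The right hand side tends to zero along the chain.
\end{proof}

\section{Examples}

\subsection{The group of Theorem 1}

For $f_\infty$, one can take for $Y$ the presentation complex of
\[
 \langle u,v,y\mid uyu^{-1}\cdot vy^2v^{-1}\cdot y^{-2}\rangle,
\]
mapped to the Heisenberg group by killing $y$. The source of the oscillation can be seen for $N=\ell$. If $M=1$, then $\Delta(\ell,1)=1$: the element $f_\infty$ has determinant $\pm1$ in every irreducible representation of dimension $\ell$. Only the $\ell^2$ characters contribute, and $\lambda(f_\infty,H(\ell,1))\leq(\log5)/\ell$. For instance, $H/H(2,1)$ is the dihedral group of order $8$, the four characters give $1,-1,-3,-5$, and the determinant is $15$. If $M>1$, then $v^\ell$ acts by a scalar $\beta$ which can be different from $1$. In that case the determinant $\pm(2^\ell(1-\beta)-1)$ keeps its term of size $2^\ell$.

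\subsection{The abelian case}

Take $H=\ZZ^3$, and let $f\in\ZZ[x]$ be a nonzero polynomial in the first generator with no root on the unit circle. Then
\[
 \lambda(f,N\ZZ^3)=\frac1N\sum_{\zeta\in\mu_N}\log|f(\zeta)|,
\]
which tends to the logarithmic Mahler measure of $f$. By Theorem \ref{thm-transfer} and Lemma \ref{lem-chain}, this number is the limit of $t_2$ along a residual $\ell$-chain in $G_f$. For $f=x^2-x-1$, we obtain a group of type F with torsion growth $\log\frac{1+\sqrt5}{2}$ along such a chain. For right-angled Artin groups, the limit is always the logarithm of an integer, by \cite{OS}.

\end{document}
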